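\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\mathrm{id}}

\title{Classification of Dynamical $R$ Matrices with a Trigonometric Limit:\\
Face Models, Vertex Models and Connection Matrices}
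\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the solutions of the quantum dynamical Yang--Baxter equation
with spectral parameter which are formal deformations of a trigonometric
$R$ matrix in the principal gradation. The affine Lie algebra $\g$, twisted
or untwisted, its irreducible finite dimensional representation and the
group of heights are arbitrary. Up to gauge, every solution is obtained
from $U_q(\g)$ by an explicit twistor attached to a generalized
Belavin--Drinfeld triple. For face models the solutions are exactly the
connection matrices of the $q$-KZ equation and their degenerations. For
vertex models they are all trigonometric unless $\g=A_n^{(1)}$, which is a
quantum form of the Belavin--Drinfeld theorem on elliptic solutions.
\end{abstract}

\section{Introduction}

An irreducible finite dimensional representation $V$ of an affine quantum
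group $U_q(\g)$ gives a trigonometric solution $R_V(z)$ of the Yang--Baxter
equation (YBE) \cite{Jimbo}. Two kinds of elliptic deformations of these
solutions have been found.
\begin{itemize}
\item[1)] Vertex models, due to Baxter \cite{Baxter} and Belavin
\cite{Belavin}. These belong to $\g=A_n^{(1)}$.
\item[2)] Face models, which solve the dynamical YBE \cite{Felder}.
Explicit weights appear in \cite{ABF,JMO,Kuniba,KS}. For every $\g$ and $V$,
the connection matrices of the $q$-KZ equation give such a solution
\cite{FR}.
\end{itemize}
Fr{\o}nsdal \cite{Fr2} and Jimbo--Konno--Odake--Shiraishi \cite{JKOS}
obtained both kinds by twisting $U_q(\g)$. Konno \cite{Konno} proved that
the face type twist gives the connection matrices. By solving a difference
equation, he also identified it with the weights of \cite{JMO} in the
vector representations (see \cite{Moura} for type $A$).

These works construct and compare solutions. We ask whether there are any
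others. Frenkel and Reshetikhin conjectured that connection matrices
account for all the known elliptic face models \cite{FR}. For the classical
YBE, Belavin and Drinfeld \cite{BD} proved that non-dynamical elliptic
solutions exist only in type $A$, and dynamical solutions were classified
in \cite{EV1,Schiffmann}. Less is known at the quantum level. Etingof and
Varchenko \cite{EV2} classified solutions of $\mathfrak{gl}_N$ type, that
is, in the vector representation. Etingof, Schedler and Schiffmann
\cite{ESS} constructed twists for generalized Belavin--Drinfeld triples.
The work closest to ours is Fr{\o}nsdal's \cite{Fr1}, on non-dynamical
deformations of the universal $R$ matrix inside the quantum group. A family
of Boltzmann weights, however, is only a family of matrices, and nothing
tells us in advance that it comes from a quantum group.

We prove the following.
\begin{itemize}
\item[i)] Every dynamical $R$ matrix which deforms some $R_V(z)$, possibly
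twisted by a Cartan element, is gauge equivalent to the twist of a
trigonometric $R$ matrix by an explicit infinite product
(Theorem~\ref{main}). The dependence on the heights is not prescribed. Even
$\g$ need not be given: it is recovered from two Taylor coefficients of the
trigonometric limit.
\item[ii)] For face models, the solutions are the connection matrices of
the $q$-KZ equation and their degenerations (Corollary~\ref{face}). So the
expectation of Frenkel and Reshetikhin holds for all face models with such
a limit, whether or not they are already known.
\item[iii)] For vertex models, every solution is rational in $z$ up to a
scalar factor and a change of basis, unless $\g=A_n^{(1)}$ and the twistor
is of Baxter--Belavin type (Corollary~\ref{vertex}).
\end{itemize}

We work with formal series in one deformation parameter $\ep$, typically a
root of the elliptic nome, and $q$ is not a root of unity. The main idea is
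to reverse the construction of \cite{FR}. We take the Birkhoff
factorization of the given solution in $z$. The dynamical YBE alone then
forces the negative factor to be a twistor, and what remains after
untwisting is regular at $z=0$. A factorization of abelian currents was used
for a related inverse problem in \cite{GTL}.

Section 2 fixes the setting and describes the standard solutions. In
Section 3 we state the classification and carry out the factorization.
Section 4 treats solutions regular at $z=0$, and Section 5 determines the
twistor. Face and vertex models are discussed in Section 6. The Appendix
contains the proof of the cocycle condition for the standard twistors.

\section{Dynamical $R$ matrices and twistors}

\subsection{Dynamical $R$ matrices}

Put $\K=\C[[\ep]]$. Let $P\ne0$ be a lattice with a positive definite
rational form $(\cdot|\cdot)$, and let $V=\bigoplus_\mu V_\mu$ be a finite
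dimensional $P$-graded space. We assume that the weights of $V$ generate
$P$, and that their differences generate a subgroup $Q$ of finite index.
Fix a surjective homomorphism $\mu\mapsto[\mu]$ from $P$ to an abelian group
$H$, the group of \emph{heights}. For $\la\in H$ we write $\la+\mu$ for
$\la+[\mu]$. Face models correspond to $H=P$ and vertex models to $H=0$.

An element of $\End(V)_{\ga_1}\otimes\End(V)_{\ga_2}$ has \emph{biweight}
$(\ga_1,\ga_2)$. An operator is \emph{neutral} if $[\ga_1+\ga_2]=0$ for all
its components, and \emph{conserving} if $\ga_1+\ga_2=0$ for all of them.
The left \emph{legs} of $X\in\End V\otimes\End V$ are the operators
$(\id\otimes\xi)X$ with $\xi$ a linear form, and similarly on the right. The
weight in the $k$-th tensor factor is denoted by $h_k$. We put $s=z_1/z_2$
and $t=z_2/z_3$. A permutation of tensor factors always permutes the $z_k$
and $h_k$ as well.

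\begin{dfn}
A dynamical $R$ matrix is a series
$R(z,\la)=\sum_{m\ge0}\sum_{n\ge -N_m}\ep^mz^nR_{m,n}(\la)$, where the
$R_{m,n}$ are arbitrary functions on $H$ with values in neutral operators,
such that
\begin{equation}\label{DYBE}
R_{12}(s,\la+h_3)R_{13}(st,\la)R_{23}(t,\la+h_1)
=R_{23}(t,\la)R_{13}(st,\la+h_2)R_{12}(s,\la).
\end{equation}
A gauge transformation is a map
\begin{equation}\label{gauge}
R\mapsto\theta(z)\,\mathcal G_{21}R\,\mathcal G_{12}^{-1},\qquad
\mathcal G_{12}=G_1(\la)G_2(\la+h_1),
\end{equation}
where $\theta\in\C((z))[[\ep]]$ is invertible and each $G(\la)$ is an
automorphism of $V[[\ep]]$ preserving the $H$-grading.
\end{dfn}

Fix $\hbar_0\in\C$ such that $e^{\hbar_0}$ is not a root of unity. A
\emph{Cartan form} is a function $b:P\times P\to\K$, affine in each
argument, such that $b(\mu,\nu)+b(\nu,\mu)-2\hbar_0(\mu|\nu)$ is constant
modulo $\ep$. Let $b^\circ$ be its bilinear part. Let $D$ act on
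$V_\mu\otimes V_\nu$ by $e^{-b(\mu,\nu)}$, and put
\[
K_\ga(\nu)=e^{b(\mu+\ga,\nu)-b(\mu,\nu)},\qquad
L_\ga(\nu)=e^{b(\nu,\mu+\ga)-b(\nu,\mu)}.
\]
These functions do not depend on $\mu$. We regard them as diagonal operators
on $V$. Modulo $\ep$ we have $K_\ga L_\ga=e^{2\hbar_0(\ga|\cdot)}$, which is
different from $1$ on $V$ when $\ga\neq0$.

Write $R=\Theta D$. Moving the factors $D$ to the right turns \eqref{DYBE}
into
\begin{equation}\label{TYBE}
\Theta_{12}(s,\la+h_3)\,\Theta^K_{13}(st,\la)\,\Theta^L_{23}(t,\la+h_1)
=\Theta_{23}(t,\la)\,\Theta^L_{13}(st,\la+h_2)\,\Theta^K_{12}(s,\la).
\end{equation}
Here, for $X$ of biweight $(\ga_1,\ga_2)$,
\[
X^K_{13}=X_{13}(K_{\ga_1}^{-1})_2,\quad X^L_{13}=X_{13}(L_{\ga_2}^{-1})_2,\quad
X^K_{12}=X_{12}(K_{\ga_1+\ga_2}^{-1})_3,\quad
X^L_{23}=X_{23}(L_{\ga_1+\ga_2}^{-1})_1.
\]

\begin{lem}\label{const}
The following hold over $\K$ and over $\K/\ep^m\K$.
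\begin{itemize}
\item[1)] Let $0\ne\ga\in Q$ and $[\ga]=0$. The operators
$\nabla_\nu f(\la)=f(\la+\nu)-K_\ga(\nu)^{-1}f(\la)$, where $\nu$ runs over
the weights of $V$, generate the unit ideal in the algebra of shift
operators on $\Fun(H)$.
\item[2)] A dynamical $R$ matrix which is a power series in $z$ with
constant term $D$ is conserving and independent of $\la$.
\end{itemize}
\end{lem}

\begin{proof}
Modulo the ideal in 1), the shift by $\ga$ equals $e^{-b^\circ(\ga,\ga)}$.
This shift is the identity, and $1-e^{-b^\circ(\ga,\ga)}$ is a unit. For 2),
put $t=0$ in \eqref{TYBE}. We get
$\Theta_{12}(s,\la+h_3)=\Theta^K_{12}(s,\la)$. By 1) the components with
$\ga_1+\ga_2\ne0$ vanish, and the others are constant.
\end{proof}

\subsection{Affine quantum groups}

Let $\g$ be an affine Lie algebra with set of nodes $I$. We realize the
classical parts of its simple roots as vectors $\al_i\in P$ with Cartan
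matrix $a_{ij}=2(\al_i|\al_j)/(\al_i|\al_i)$. They are distinct and satisfy
a single linear relation $\sum n_i\al_i=0$, with $n_i>0$. For
$\hbar\in\hbar_0+\ep\K$ put $q=e^\hbar$ and $q_i=q^{(\al_i|\al_i)/2}$.

A \emph{$U_q(\g)$-structure} on $V$ consists of operators $e_i,f_i$ on
$V[[\ep]]$, of weights $\pm\al_i$, which satisfy the Drinfeld--Jimbo
relations together with $t_i=q^{(\al_i|\cdot)}$ and make $V$ irreducible
modulo $\ep$. As in \cite{Konno}, we use
$\Delta e_i=e_i\otimes1+t_i\otimes e_i$ and
$\Delta f_i=f_i\otimes t_i^{-1}+1\otimes f_i$. The universal $R$ matrix
exists because $q$ is not a root of unity modulo $\ep$
\cite{Tanisaki,Damiani}. We evaluate it in the principal gradation
$e_i\mapsto ze_i$, $f_i\mapsto z^{-1}f_i$.

Let $\omega:P\times P\to\K$ be antisymmetric and affine in each argument. It
is a bilinear form on $P\oplus\Z$, with $V$ placed in degree one, so we can
twist $U_q(\g)$ by $J=e^{\omega/2}$ \cite{Res}. This replaces the $R$ matrix
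$\mathcal R$ by $J^{-1}\mathcal RJ^{-1}$. With $b=\hbar(\cdot|\cdot)+\omega$,
$K_i=K_{\al_i}$ and $L_i=L_{\al_i}$, its image on $V\otimes V$ is
\begin{equation}\label{RV}
R^\omega_V(z)=\Bigl(1-z\sum_{i\in I}u_i\otimes v_i+O(z^2)\Bigr)D,\qquad
u_i=(q_i-q_i^{-1})e_iW_i,\quad v_i=f_iW_i,
\end{equation}
where $W_i=(L_it_i^{-1})^{1/2}$. If $\omega(\mu,\nu)=\omega^\circ(\mu,\nu)+\ell(\mu)-\ell(\nu)$
and $H=P$, then on conserving operators the twist is undone by the gauge
transformation
\begin{equation}\label{untw}
G(\la)|_{V_\mu}=\exp\bigl(\tfrac12\omega^\circ(\mu,\la)-\ell(\la)\bigr).
\end{equation}

The elements $E_i=u_iL_i^{-1}$ and $Y_i=K_iv_i$ of the twisted Hopf algebra
satisfy
\begin{equation}\label{EY}
\Delta E_i=E_i\otimes L_i^{-1}+1\otimes E_i,\quad
\Delta Y_i=Y_i\otimes1+K_i\otimes Y_i,\quad
[E_j,Y_i]=\delta_{ij}(K_i-L_i^{-1}).
\end{equation}
Let $\mathcal B^+$ and $\mathcal B^-$ be the subalgebras generated by the
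$E_i$ and the $Y_i$. The twisted universal $R$ matrix is $D\cQ^{-1}$, where
$\cQ=1+\sum E_i\otimes Y_i+\cdots$ is the canonical element of
$\mathcal B^+\widehat\otimes\,\mathcal B^-$.

\subsection{Twistors}

Call a pair $(\ga,\ga')\in Q\times Q$ \emph{linked} if $[\ga]=[\ga']$ and
there is a nonzero function $x:H\to\K$ such that
\begin{equation}\label{link}
x(\ka+\nu)=K_\ga(\nu)L_{\ga'}(\nu)\,x(\ka)\qquad
\text{for all $\ka\in H$ and all weights $\nu$ of $V$.}
\end{equation}
A shift by $\delta\in Q$ then multiplies $x$ by
$\chi_{\ga,\ga'}(\delta)=e^{b^\circ(\ga,\delta)+b^\circ(\delta,\ga')}$. In
particular this number depends only on $[\delta]$.

\begin{lem}\label{iso}
If $(\ga,\ga')$ and $(\delta,\delta')$ are linked, then
\begin{equation}\label{chi}
\chi_{\ga,\ga'}(\delta)\,e^{b^\circ(\ga',\delta')}
=\chi_{\delta,\delta'}(\ga)\,e^{b^\circ(\ga,\delta)},\qquad
(\ga|\delta)=(\ga'|\delta').
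\end{equation}
\end{lem}

\begin{proof}
The first identity follows from
$\chi_{\delta,\delta'}(\ga)=\chi_{\delta,\delta'}(\ga')$. Multiply it by the
same identity with the two pairs exchanged, and reduce modulo $\ep$. This
gives the second.
\end{proof}

A \emph{twisting datum} consists of a subset $\Gamma\subset I$, a map
$\tau:\Gamma\to I$ and nonzero functions $x_i:H\to\ep\K$ $(i\in\Gamma)$ such
that $(\al_i,\al_{\tau i})$ is linked by $x_i$. By Lemma~\ref{iso}, $\tau$
is injective and isometric. So $(\Gamma,\tau\Gamma,\tau)$ is a generalized
Belavin--Drinfeld triple.

Consider sums of terms $(E\otimes Y)\,c(\ka)$, where $E\in\mathcal B^+$ and
$Y\in\mathcal B^-$ are homogeneous, $[\wt E+\wt Y]=0$ and $c\in\Fun(H)$. On
$V_\mu\otimes V_\nu$ at height $\la$, the variable $\ka$ takes the value
$\la+\mu$. Accordingly these terms are multiplied by the rule
$c(\ka)(E\otimes Y)=(E\otimes Y)c(\ka+\wt E)$. Let $\varphi$ be the algebra
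endomorphism which fixes $\mathcal B^-$ and the functions of $\ka$, and sends
\[
E_i\mapsto E_{\tau i}\,x_i(\ka)\quad(i\in\Gamma),\qquad
E_i\mapsto0\quad(i\notin\Gamma).
\]
Define the twistor
\begin{equation}\label{F}
F^x=\cdots\varphi^3(\cQ)\,\varphi^2(\cQ)\,\varphi(\cQ).
\end{equation}
Its image $F^x(z,\la)$ on $V\otimes V$ is polynomial in $z$ at each order in
$\ep$.

\begin{prop}\label{cocycle}
The map $\varphi$ is well defined, and
\[
F^x_{12}(\la)\,(\Delta\otimes\id)F^x(\la)=F^x_{23}(\la+h_1)\,(\id\otimes\Delta)F^x(\la)
\]
on $V^{\otimes3}$. Hence
\begin{equation}\label{std}
R^x(z,\la)=F^x_{21}(z^{-1},\la)\,R_V^\omega(z)\,F^x(z,\la)^{-1}
\end{equation}
is a dynamical $R$ matrix.
\end{prop}

\begin{proof}
See the Appendix.
\end{proof}

\noindent{\bf Remark.} This construction is that of \cite{Fr2,JKOS,ABRR} in
the face and vertex cases, and of \cite{ESS} for general triples. We include
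a proof only to cover the present setting.

\section{The classification theorem and Birkhoff factorization}

\subsection{Statement}

\begin{thm}\label{main}
Let $R$ be a dynamical $R$ matrix such that
\[
R|_{\ep=0}=\bigl(1+zA+O(z^2)\bigr)e^{-b}
\]
for a complex valued Cartan form $b$. By Lemma~{\rm\ref{const}}, $A$ is
constant and conserving. Write $A=-\sum_ku_k\otimes v_k$, where $(u_k)$ and
$(v_k)$ are linearly independent families of homogeneous operators. Assume:
\begin{itemize}
\item[{\rm(H1)}] No proper nonzero graded subspace of $V$ is stable under
all the $u_k$, and the same holds for the $v_k$.
\item[{\rm(H2)}] The nonzero weights of the $u_k$ cannot be divided into two
nonempty mutually orthogonal sets.
\end{itemize}
Then there are an affine Lie algebra $\g$, an element
$\hbar\in\hbar_0+\ep\K$, a $U_q(\g)$-structure on $V$, a form $\omega$ and a
twisting datum such that $R$ is gauge equivalent to the solution $R^x$ in
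\eqref{std}.
\end{thm}

The next lemma shows that the theorem applies to every deformation of every
$R_V^\omega(z)$. In particular all the $R^x$ satisfy its hypotheses.

\begin{lem}\label{hyp}
For any $U_q(\g)$-structure on $V$, the matrix $R^\omega_V(z)|_{\ep=0}$
satisfies {\rm(H1)} and {\rm(H2)}.
\end{lem}

\begin{proof}
Since $t_i^2\ne1$, all $e_i$ and $f_i$ are nonzero. This gives (H2). Let
$W\subset V$ be graded and stable under the $e_i$, and put
$n=2(\mu|\al_i)/(\al_i|\al_i)$. For $n>0$, the map $e_i^n$ embeds
$W_{\mu-n\al_i}$ in $W_\mu$. Hence $\sum_\mu(\mu|\al_i)\dim W_\mu\ge0$. The
relation $\sum n_i\al_i=0$ forces equality for every $i$, so all these
embeddings are bijective. Then $W$ is spanned by $e_i$-strings through
vectors killed by $f_i$, and so it is stable under $f_i$. Thus $W$ is a
submodule. The argument for the $f_i$ is the same.
\end{proof}

The proof of Theorem~\ref{main} occupies the rest of this section and
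Sections 4 and 5.

\subsection{Birkhoff factorization}

Let $\mathcal A$ be a $\C$-algebra, and let $X\in\mathcal A((z))[[\ep]]$
reduce to an invertible element of $\mathcal A[[z]]$ modulo $\ep$. By
induction on the order in $\ep$, there is a unique factorization
\[
X=X^-X^+,\qquad X^-\in1+\ep z^{-1}\mathcal A[z^{-1}][[\ep]],\qquad
X^+\in\mathcal A[[z,\ep]].
\]
Apply this to $R$, and put
\[
F(z,\la)=R^-_{21}(z^{-1},\la),\qquad S=R^+F,\qquad\text{so that}\qquad
R=F_{21}(z^{-1})\,S(z)\,F(z)^{-1}.
\]
The series $S$ is regular at $z=0$ and agrees with $R$ modulo $\ep$. A gauge
transformation with $\theta=1$ conjugates $F$ by $\mathcal G_{12}$ and acts
on $S$ by \eqref{gauge}. An invertible factor $\theta\in\K[[z]]$ multiplies
$S$ and does not change $F$. Multiplying $F$ by a scalar in
$1+\ep z\C[z][[\ep]]$, with $S$ fixed, is a gauge transformation of $R$. In
what follows, ``polynomial'' means polynomial at each order in $\ep$.

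\begin{prop}\label{birk}
There is an operator $\FF_{123}\equiv1$ $({\rm mod}\ \ep)$ on $V^{\otimes3}$,
polynomial in $s$ and $t$, such that
\begin{gather}
\FF_{123}|_{t=0}=F_{12}(s,\la),\qquad \FF_{123}|_{s=0}=F_{23}(t,\la+h_1),\label{bdry}\\
R_{12}(s,\la)\FF_{123}=\FF_{213}S_{12}(s,\la),\qquad
R_{23}(t,\la+h_1)\FF_{123}=\FF_{132}S_{23}(t,\la+h_1).\label{inter}
\end{gather}
Consequently $S$ is a dynamical $R$ matrix.
\end{prop}

\begin{proof}
Put $T=R_{13}(st,\la)R_{23}(t,\la+h_1)$. It is a Laurent series in $t$ whose
coefficients are Laurent polynomials in $s$. Factor it as $T=T^-T^+$ with
respect to $t$. We have $T=R_{13}^-ZR_{23}^+$ with $Z=R^+_{13}R^-_{23}$, so
$T^-=R_{13}^-Z^-$ and $T^+=Z^+R_{23}^+$.

The series $Z$ contains only monomials $s^at^c$ with $a\ge0$ and $a\ge c$.
These span an algebra which is stable under truncation in $t$, so it contains
$Z^\pm$. Therefore $T^+$ is a power series in $s,t$, and $T^-$ is a
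polynomial in $z_3/z_1$ and $z_1/z_2$. Exchanging the labels $1$ and $2$, we
see that $T^-_{213}$ is a polynomial in $s^{-1},t^{-1}$. It equals $1$ at
$t^{-1}=0$.

Equation \eqref{DYBE} reads $R_{12}(\la+h_3)T=T_{213}R_{12}(\la)$. Here
$R_{12}$ is invertible and independent of $t$. Uniqueness of the
factorization, with coefficients that are Laurent series in $s$, gives
\begin{equation}\label{T}
R_{12}(\la+h_3)\,T^-=T^-_{213}\,R_{12}(\la+h_3).
\end{equation}
The common value of the two sides of \eqref{DYBE} is thus
\[
\bigl(T^-_{213}R^-_{12}(\la+h_3)\bigr)\cdot\bigl(R_{12}^+(\la+h_3)T^+\bigr).
\]
The first factor is a polynomial in $s^{-1},t^{-1}$ with constant term $1$.
The second is an invertible power series in $s,t$. Such a factorization is
unique.

Now repeat the argument with $U=R_{13}(st,\la+h_2)R_{12}(s,\la)$, factored
with respect to $s$. Equation \eqref{DYBE} reads
$U_{132}R_{23}(\la+h_1)=R_{23}(\la)U$, and we obtain
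\begin{equation}\label{U}
R_{23}(\la)\,U^-=U^-_{132}\,R_{23}(\la).
\end{equation}
The same operator is therefore equal to
$\bigl(U^-_{132}R^-_{23}(\la)\bigr)\cdot\bigl(R^+_{23}(\la)U^+\bigr)$, which
is a factorization of the same kind. So we may define
\[
\FF_{321}=T^-_{213}F_{21}(\la+h_3)=U^-_{132}F_{32}(\la).
\]
Relabelling gives \eqref{bdry}, together with $\FF_{312}=T^-F_{12}(\la+h_3)$
and $\FF_{231}=U^-F_{23}(\la)$. Since $RF=F_{21}S$, equations \eqref{T} and
\eqref{U} become
\[
R_{12}(\la+h_3)\FF_{312}=\FF_{321}S_{12}(\la+h_3),\qquad
R_{23}(\la)\FF_{231}=\FF_{321}S_{23}(\la).
\]
These are \eqref{inter} up to relabelling. Applying \eqref{inter} three
times, we find that each side of \eqref{DYBE} for $R$ equals
$\FF_{321}X\FF_{123}^{-1}$, where $X$ is the same side of \eqref{DYBE}
for $S$.
\end{proof}

\section{Solutions regular at $z=0$}

In this section we show that $S$ is gauge equivalent to a trigonometric $R$
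matrix. We use the following form of Schur's lemma.

\begin{lem}\label{schur}
Assume {\rm(H1)}.
\begin{itemize}
\item[1)] A nonzero homogeneous $Z\in\End V$ with $Zv_k\in\C^\times v_kZ$ for
all $k$ has weight zero.
\item[2)] An operator on $V[[\ep]]$ which commutes with given lifts of all
the $v_k$ is a scalar.
\end{itemize}
The same statements hold for the $u_k$.
\end{lem}

\begin{proof}
In 1) the kernel of $Z$ is graded and stable, so $Z$ is invertible. Hence an
operator commuting with the $v_k$ has weight zero, and one of its
eigenspaces is all of $V$. Part 2) follows order by order in $\ep$.
\end{proof}

\subsection{Solutions with constant term $D$}

\begin{prop}\label{reg}
Let $S$ be a dynamical $R$ matrix which is a power series in $z$ with
constant term $e^{-b}$, for a Cartan form $b$. Assume that {\rm(H1)} and
{\rm(H2)} hold modulo $\ep$. Then $S=\theta(z)R^\omega_V(z)$ for some
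$\g,\hbar,\omega$, some $U_q(\g)$-structure on $V$ and an invertible
$\theta\in\K[[z]]$.
\end{prop}

\begin{proof}
By Lemma~\ref{const}, $S$ is constant and conserving. Let $\omega$ be the
antisymmetric part of $b$. Replacing $S$ by $JSJ$ preserves the YBE, by
\eqref{untw}, and it preserves (H1) and (H2). So we may assume that $b$ is
symmetric. Put $t_\ga=K_\ga=L_\ga$ and $S=(1+zA+\cdots)D$. Let $A^\ga$ be the
component of $A$ of biweight $(\ga,-\ga)$. The coefficient of $st$ in
\eqref{TYBE} is
\begin{equation}\label{st}
[A_{12},A_{23}]=\sum_\ga A^\ga_{13}\,(t_\ga-t_\ga^{-1})_2.
\end{equation}

\emph{Generators.} Choose graded complements $C$ and $C'$ in $\End V$ to the
spans of the $u_k$ and of the $v_k$. By Gaussian elimination over $\K$, we
can lift $u_k,v_k$ homogeneously so that
\[
A=-\sum u_k\otimes v_k+A',\qquad A'\in\ep\,(C\otimes C')[[\ep]].
\]
Let $\ga_k$ be the weight of $u_k$. Decompose the first and third tensor
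factors of \eqref{st} accordingly. We find
\[
[u_l,v_k]=\delta_{kl}(t_{\ga_k}-t_{\ga_k}^{-1}).
\]
We also find that the left legs of $A'$ commute with all $v_k$, and its right
legs with all $u_k$. By Lemma~\ref{schur}, $A'$ and any term with $\ga_k=0$
are scalars. We remove them by a scalar factor. Index the remaining terms by
$I$ and call their weights $\al_i$.

\emph{The Cartan matrix.} Work modulo $\ep$. Each $i$ gives an action of
$U_{q_i}(\mathfrak{sl}_2)$ on $V$, and hence on $\End V$. For $j\ne i$ the
vector $u_j$ is a lowest weight vector. So
$a_{ij}=2(\al_i|\al_j)/(\al_i|\al_i)$ is a nonpositive integer. The
generalized Cartan matrix $(a_{ij})$ is positive semidefinite, and it is
indecomposable by (H2). It is therefore of finite or affine type
\cite[Chapter 4]{Kac}.

If the $\al_i$ were linearly independent, all long products of the $u_i$
would vanish. By (H1) their common kernel would be $V$, and then $\dim V=1$.
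This contradicts our assumptions on $P$ and $Q$. So $(a_{ij})$ is affine. By
(H1) again, the $\al_i$ generate $Q$.

\emph{The form $b$.} Now work over $\K$, and put
$q_i=e^{b^\circ(\al_i,\al_i)/2}$. Let $\mu$ be the top of an $\al_i$-string
of weights, and let $n=2(\mu|\al_i)/(\al_i|\al_i)$. Then $v_i^n$ is injective
on $V_\mu$ modulo $\ep$, and $v_i^{n+1}V_\mu=0$. Applying $u_i$ to the last
equation gives $t_{\al_i}^2=q_i^{2n}$ on $V_\mu$. It follows that, for all
weights $\nu$,
\[
b(\al_i,\nu)-b(0,\nu)=\hbar_i(\al_i|\nu),\qquad
\hbar_i=b^\circ(\al_i,\al_i)/(\al_i|\al_i).
\]
Since $b$ is symmetric and the diagram is connected, all $\hbar_i$ have the
same value $\hbar$. So $b=\hbar(\cdot|\cdot)$ up to a constant, which we
absorb in $\theta$.

\emph{Serre relations.} Put $e_i=u_i/(q_i-q_i^{-1})$ and $f_i=v_i$. By the
relations already proved, the Serre element
$(\operatorname{ad}e_i)^{1-a_{ij}}e_j$ is killed by $\operatorname{ad}f_i$.
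Its $i$-th weight $2-a_{ij}$ is positive. On such a weight space of $\End V$
the map $\operatorname{ad}f_i$ is injective modulo $\ep$, hence over $\K$. So
the element vanishes. The same argument applies to the $f_i$, and we have a
$U_q(\g)$-structure.

\emph{Higher terms.} The solutions $S$ and $R^0_V$ agree up to order $z$.
Suppose that they first differ by $z^nXD$, with $n\ge2$. The coefficients of
$s^nt$ and $st^n$ in \eqref{TYBE} give $[X_{12},A_{23}]=0=[A_{12},X_{23}]$.
By Lemma~\ref{schur}, $X$ is a scalar, and it can be absorbed in $\theta$.
\end{proof}

\subsection{Normalization of the constant term}

Apply Proposition~\ref{reg} to $R|_{\ep=0}$. After removing a scalar, we may
assume that $A=-\sum_{i\in I}u_i\otimes v_i$ modulo $\ep$, with the $\al_i$
of affine type. Let $\cE\subset\End V$ be the space of operators of weight
zero. Let $\cN\subset\cE$ consist of the affine functions of the weight.

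\begin{lem}\label{N}
For $Z\in\cE$, we have $[Z\otimes1+1\otimes Z,A]=0$ if and only if $Z\in\cN$.
\end{lem}

\begin{proof}
The ``if'' part holds because $A$ is conserving. Conversely, the condition
gives $[Z,u_i]=c_iu_i$ with $c_i\in\C$. Grade $V$ by the weight and the
generalized eigenvalue of $Z$. Then $u_i$ has degree $(\al_i,c_i)$. If
$\sum n_ic_i\ne0$, these degrees are linearly independent. All long products
of the $u_i$ then vanish, contrary to (H1). So $c_i=\xi(\al_i)$ for a linear
function $\xi$, and $Z-\xi$ is a scalar by Lemma~\ref{schur}.
\end{proof}

\begin{prop}\label{norm}
After a gauge transformation with $\theta=1$, the constant term of $S$ is
$e^{-b}$ for a Cartan form $b$.
\end{prop}

\begin{proof}
Suppose that this holds modulo $\ep^m$, where $m\ge1$. By Lemma~\ref{const},
$S$ is constant and conserving modulo $\ep^m$. So modulo $\ep^{m+1}$ we have
$S=\Theta D$ with
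\[
\Theta=1+\ep^mX(\la)+z\bigl(\hat A+\ep^mX'(\la)\bigr)+O(z^2),
\]
where $\hat A$ is a constant conserving lift of $A$. We must make $X$ a
constant element of $\cN\otimes\cN$, which can then be absorbed in $b$. In the
rest of the proof $D$, $K_\ga$ and $L_\ga$ are taken modulo $\ep$. The gauge
transformation $G=1+\ep^mg$ adds to $X$ the expression
\begin{equation}\label{dg}
g_1(\la+h_2)+g_2(\la)-D\bigl(g_1(\la)+g_2(\la+h_1)\bigr)D^{-1}.
\end{equation}
The constant term of \eqref{TYBE} gives
\begin{equation}\label{lin0}
\bigl(X_{12}(\la+h_3)-X_{12}^K(\la)\bigr)
+\bigl(X^K_{13}(\la)-X^L_{13}(\la+h_2)\bigr)
+\bigl(X^L_{23}(\la+h_1)-X_{23}(\la)\bigr)=0.
\end{equation}
We separate this equation according to the weights in the three factors.

\emph{Step 1: biweights $(\ga_1,\ga_2)$ with $\ga_1\ne0$ and $\ga_2\ne0$.}
For such a component the three brackets vanish separately. Suppose that it is
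nonzero. The first bracket and Lemma~\ref{const} show that $\ga_2=-\ga_1$ and
that the component is constant. The second bracket then gives
$K_{\ga_1}L_{\ga_1}=1$, which is false.

\emph{Step 2: biweights $(\ga,0)$ and $(0,\ga)$ with $\ga\ne0$.} Let
$p_\nu\in\cE$ be the projector onto $V_\nu$. With $\nabla_\nu$ as in
Lemma~\ref{const}, consider the complex
\begin{equation}\label{kos}
\Fun(H)\otimes\Lambda^\bullet\cE,\qquad d=\sum_\nu\nabla_\nu\otimes(p_\nu\wedge\cdot\,).
\end{equation}
It is the Koszul complex of the $\nabla_\nu$, tensored with the exterior
algebra of a complement to the span of the $p_\nu$. By Lemma~\ref{const} it
is acyclic.

The part of \eqref{lin0} of weights $(\ga,0,0)$ says that the component of
$X$ of biweight $(\ga,0)$ is a $1$-cocycle with values in $\End(V)_\ga$. For
$g$ of weight $\ga$, the expression \eqref{dg} adds $dg$ to this component.
So we can remove it. The part of \eqref{lin0} of weights $(0,\ga,0)$ then
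says that the component of biweight $(0,\ga)$ is killed by all $\nabla_\nu$.
Hence it vanishes too.

\emph{Step 3: making $X$ constant.} Now $X$ takes values in $\cE\otimes\cE$.
Add \eqref{lin0} to the equation obtained by exchanging the labels $1$ and
$2$. This shows that $X_{12}+X_{21}$ is constant. The antisymmetric part of
$X$ is then a $2$-cocycle of \eqref{kos} for $\ga=0$, and \eqref{dg} adds an
arbitrary coboundary to it.

Let $\Lambda$ be the free abelian group on the set of weights of $V$, and let
$\Lambda_0$ be the kernel of $\Lambda\to H$. The Koszul complex computes
$H^\bullet(\Lambda,\Fun(H))$, which equals $H^\bullet(\Lambda_0,\C)$ by
Shapiro's lemma. The restriction map
$H^\bullet(\Lambda,\C)\to H^\bullet(\Lambda_0,\C)$ is onto. So every cocycle
is cohomologous to a constant one, and we may assume that $X$ is constant.

\emph{Step 4: making $X$ affine.} Let $X''$ be the conserving part of $X'$.
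The coefficients of $s$ and $t$ in \eqref{TYBE} give
\begin{align}
X''_{12}(\la+h_3)-X''_{12}(\la)&=[X_{13}+X_{23},A_{12}],\label{lins}\\
X''_{23}(\la+h_1)-X''_{23}(\la)&=[A_{23},X_{12}+X_{13}].\label{lint}
\end{align}
The right hand side of \eqref{lins} does not depend on $\la$. So $X''$ is the
sum of a constant and an additive function on $H$. By Lemma~\ref{N},
\[
X\in\sum_ag^a\otimes\xi_a+\cN\otimes\cE,\qquad g^a\in\cE,\quad
\xi_a\in\operatorname{Hom}(H,\C)\subset\cN.
\]
For $g(\la)=-\sum\xi_a(\la)g^a$, the expression \eqref{dg} is the constant
$\sum(\xi_a\otimes g^a-g^a\otimes\xi_a)$. After this gauge transformation
$X\in\cN\otimes\cE$. Now \eqref{lins} shows that $X''$ is constant. Then
\eqref{lint} and Lemma~\ref{N} give $X\in\cN\otimes\cN$.

The gauge transformations used at this stage are congruent to $1$ modulo
$\ep^m$, so their product over all $m$ converges.
\end{proof}

By Propositions~\ref{norm} and~\ref{reg}, we may assume from now on that
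$S=R_V^\omega$. In particular $b=\hbar(\cdot|\cdot)+\omega$, and
$A=-\sum u_i\otimes v_i$ over $\K$.

\section{Determination of the twistor}

\subsection{The linear term}

Write $F=1+z\Phi+O(z^2)$. As in Section 2.3, we regard $\Phi$ as a function
$\Phi[\ka]$ of $\ka=\la+h_1$, where $h_1$ is read before the operator is
applied. On $V^{\otimes3}$ put $\ka_1=\la+h_1$ and $\ka_2=\la+h_1+h_2$. Adjoin
an index $*$ to $I$, with $\al_*=0$ and $E_*=Y_*=K_*=L_*=1$. The commutation
relation in \eqref{EY} remains true.

\begin{lem}\label{legs}
We have $\Phi[\ka]=\sum_{i,j\in I\cup\{*\}}c_{ji}(\ka)\,E_j\otimes Y_i$, with
$c_{ji}(\ka)\in\ep\K$. For every weight $\nu$ of $V$, the matrix $c=(c_{ji})$
satisfies
\begin{equation}\label{ric}
L^{-1}c(\ka+\nu)-c(\ka)K=c(\ka)\,(K-L^{-1})\,c(\ka+\nu),
\end{equation}
where $K=\operatorname{diag}(K_i(\nu))$ and $L=\operatorname{diag}(L_i(\nu))$.
\end{lem}

\begin{proof}
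Put $M=F_{12}(\la)^{-1}\FF_{123}$. By \eqref{bdry} and \eqref{inter},
\[
M=1+t(B+sB'+s^2B''+\cdots)+O(t^2),\qquad B=\Phi_{23}[\ka_2],\qquad
S_{12}(s)M=M_{213}S_{12}(s).
\]
The coefficient of $t$ in $M_{213}$ is
$sB_{213}+B'_{213}+s^{-1}B''_{213}+\cdots$. Since $S$ is regular at $s=0$,
only $B$ and $B'$ can be nonzero. The coefficients of $t$ and $st$ in the
last equation give
\[
B'_{213}=D_{12}BD_{12}^{-1},\qquad
D_{12}B'D_{12}^{-1}-B_{213}=[D_{12}BD_{12}^{-1},A_{12}].
\]
The operators $D_{12}$ and $A_{12}$ preserve $\ka_2$, so we may fix its value.
Let $E$ be a homogeneous left leg of $\Phi[\ka_2]$, of weight $\ga$. The first
equation says that $1\otimes E$ in $B$ corresponds to $E\otimes L_\ga^{-1}$ in
$B'$. The second becomes
\[
E\otimes(K_\ga^{-1}L_\ga^{-1}-1)
=-\sum_ku_kL_\ga^{-1}\otimes\bigl(e^{-b^\circ(\al_k,\ga)}Ev_k-v_kE\bigr).
\]
If $\ga=0$, then $E$ commutes with all $v_k$ and is a scalar. If $\ga\neq0$,
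some entry of $K_\ga^{-1}L_\ga^{-1}-1$ is a unit. Then either $E=0$, or
$\ga=\al_j$ and $E\in\K E_j$.

Treat $\widetilde M=F_{23}(\la+h_1)^{-1}\FF_{123}$ in the same way, using
$S_{23}(t)\widetilde M=\widetilde M_{132}S_{23}(t)$. Its coefficient of $s$ is
$\Phi_{12}[\ka_1]+t\widetilde B$. A right leg $Y$ of $\Phi[\ka_1]$ of weight
$-\ga$ corresponds to $K_\ga\otimes Y$ in $\widetilde B$, and it satisfies
\[
(K_\ga L_\ga-1)\otimes Y=[Y\otimes K_\ga,A].
\]
So $Y$ is a scalar or lies in some $\K Y_i$. This proves the formula for
$\Phi$, and shows that
\[
B'=\sum c_{ji}(\ka_2)\,E_j\otimes L_j^{-1}\otimes Y_i,\qquad
\widetilde B=\sum c_{ji}(\ka_1)\,E_j\otimes K_i\otimes Y_i.
\]
Finally, compare the coefficients of $st$ in
$F_{12}M=F_{23}\widetilde M$. As $\Phi$ is neutral, we get
\[
B'-\widetilde B=[\Phi_{23},\Phi_{12}]
=\sum c_{ji}(\ka_1)c_{j'i'}(\ka_2)\,E_j\otimes[E_{j'},Y_i]\otimes Y_{i'}.
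\]
By \eqref{EY}, the coefficient of $E_j\otimes p_\nu\otimes Y_{i'}$ in this
equation is the $(j,i')$ entry of \eqref{ric}.
\end{proof}

The Riccati equation \eqref{ric} is linearized by $x=c(1+c)^{-1}$. Indeed, it
can be written as
$(1+c(\ka))L^{-1}c(\ka+\nu)=c(\ka)K(1+c(\ka+\nu))$, which means
\[
x_{ji}(\ka+\nu)=K_i(\nu)L_j(\nu)\,x_{ji}(\ka).
\]
Since $\Phi$ is neutral, $c_{ji}$ and $x_{ji}$ vanish unless
$[\al_i]=[\al_j]$. So $(\al_i,\al_j)$ is linked whenever $x_{ji}\ne0$.

By Lemma~\ref{iso}, the index $*$ can be linked only to itself. The entries
$x_{**}$ and $c_{**}$ are then constant, and we remove them by multiplying
$F$ by $1-c_{**}z$. If $i\in I$ is linked to both $j$ and $j'$, then
$(\al_j|\al_{j'})=(\al_i|\al_i)>0$, so $j=j'$. Hence the nonzero entries of
$x$ form a twisting datum, with $x_i=x_{\tau i,i}$.

The linear term of the product \eqref{F} for this datum has the matrix
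$x+x^2+x^3+\cdots=c$. Therefore
\begin{equation}\label{Oz2}
F-F^x=O(z^2).
\end{equation}

\subsection{The higher terms}

We finish the proof of Theorem~\ref{main} by showing that $F=F^x$ after
multiplication by a scalar in $1+\ep z^2\C[z][[\ep]]$. Suppose that
$F-F^x\equiv\ep^mf(z,\la)$ modulo $\ep^{m+1}$, with $f\neq0$. By \eqref{Oz2},
the polynomial $f$ has degree $n\ge2$. Modulo $\ep^{m+1}$,
\[
(R-R^x)D^{-1}=\ep^m\bigl(z^{-n}X(\la)+O(z^{1-n})\bigr),
\]
where $X_{21}$ is the leading coefficient of $f$.

Both $R$ and $R^x$ satisfy \eqref{TYBE}. Subtract the two equations and take
the coefficient of $\ep^m$. The perturbation of $\Theta_{12}$ contributes only
nonnegative powers of $t$, and that of $\Theta_{23}$ only nonnegative powers
of $s$. Since $n\ge2$, neither contributes to $s^{-n}t^{-n}$, $s^{-n}t^{1-n}$
or $s^{1-n}t^{-n}$. These three coefficients give
\[
X^K_{13}(\la)=X_{13}^L(\la+h_2),\qquad [X^K_{13},A_{23}]=0,\qquad [A_{12},X^K_{13}]=0.
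\]
Consider a nonzero component of $X$, of biweight $(\ga_1,\ga_2)$. By the
second equation, its right legs $Z$ satisfy
$Zv_k=e^{b^\circ(\ga_1,\al_k)}v_kZ$ for all $k$. So $\ga_2=0$ by
Lemma~\ref{schur}. The third equation gives $\ga_1=0$ in the same way. The
legs then commute with all $v_k$ or with all $u_k$, so $X$ is a scalar. It is
independent of $\la$ by the first equation.

Multiplying $F$ by $1-\ep^mXz^n$ lowers the degree of $f$ and preserves
\eqref{Oz2}. After finitely many steps $f=0$. Induction on $m$ gives $F=F^x$,
and hence $R=R^x$. This proves Theorem~\ref{main}.\qed

\section{Face models and vertex models}

\subsection{Face models}

\begin{cor}\label{face}
Let $H=P$, and let $R$ be as in Theorem~{\rm\ref{main}}. Then $R$ is gauge
equivalent to the image on $V\otimes V$ of the universal dynamical $R$ matrix
of the face type elliptic quantum group $\mathcal B_{q,\la}(\g)$ of
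{\rm\cite{JKOS}}, with dynamical variables
\[
x_i\,q^{2(\la|\al_i)}\quad(i\in I),\qquad x_i\in\ep\K.
\]
If all $x_i$ are nonzero, this is the expansion of the connection matrix of
the $q$-KZ equation with nome $p=\prod_ix_i^{n_i}$. Otherwise it is a
degeneration of that matrix.
\end{cor}

\begin{proof}
At the end of Section 4 we may apply \eqref{untw} and assume that $\omega=0$.
Then $K_i=L_i=t_i$. The $\al_i$ are distinct in $H$, so $\tau$ is the identity
on $\Gamma$. By \eqref{link}, $x_i(\ka)=x_iq^{2(\ka|\al_i)}$ with $x_i\in\ep\K$.
Put $x_i=0$ for $i\notin\Gamma$. Now
$\varphi(E_i)=x_iq^{2(\la|\al_i)}E_it_i^2$, so \eqref{F} is the face type
twistor of \cite{JKOS}, as recalled in \cite[Section 2.2]{Konno}. By
\cite[Theorem 4.1]{Konno}, the resulting dynamical $R$ matrix on $V\otimes V$
is the connection matrix, with the sign of the highest weight reversed.
\end{proof}

\noindent{\bf Remark.} For face models the choice of gradation is no
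restriction. Here $R$ is conserving, so \eqref{DYBE} is preserved by the
substitution $z\mapsto z^N$ and by conjugation with $z^\xi\otimes1$ for a
linear function $\xi$ of the weight. These operations take the homogeneous
gradation to the principal one.

\medskip
Ellipticity is thus a consequence of the dynamical YBE and the trigonometric
limit. The corollary also gives a short way to identify explicit face weights
with connection matrices, up to gauge and a change of parameters. One rescales
each $q^{2(\la|\al_i)}$ by $\ep$ and checks the hypotheses of
Theorem~\ref{main}. This involves only two coefficients of the limit $\ep=0$,
and no difference equation has to be solved.

\subsection{Vertex models}

\begin{cor}\label{vertex}
Let $H=0$, and let $R$ be as in Theorem~{\rm\ref{main}}. Then one of the
following holds.
\begin{itemize}
\item[1)] The map $\tau$ has no cycles. Up to a scalar factor and a change of
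basis of $V[[\ep]]$, the matrix $R$ is a rational function of $z$ over
$\C((\ep))$.
\item[2)] We have $\g=A_n^{(1)}$ and $\Gamma=I$, and $\tau$ is a rotation of
order $n+1$ of the Dynkin diagram.
\end{itemize}
\end{cor}

\begin{proof}
The $x_i$ are constants, so \eqref{link} says that $K_iL_{\tau i}=1$ on $V$
for $i\in\Gamma$. Suppose that $\tau$ has a cycle $C$, and put
$\sigma=\sum_{i\in C}\al_i$. The product of these equations over $C$ is
$K_\sigma L_\sigma=1$, so $\sigma=0$. Hence $C=I$, and $\tau$ is a diagram
automorphism acting transitively on the nodes. This is case 2).

If there are no cycles, then $\Gamma\ne I$ and only finitely many factors of
\eqref{F} differ from $1$. Their second legs involve only the $Y_i$ with
$i\in\Gamma$. The corresponding $\al_i$ are linearly independent, so long
products of these $Y_i$ vanish on $V$. Therefore $F^x$ and its inverse are
polynomials in $z$ of finite degree over $\K$. Finally, $R_V^\omega(z)$ is
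rational up to a scalar, since it is determined up to a scalar by the linear
intertwining equations of \cite{Jimbo}.
\end{proof}

In case 2) the twistor is of the vertex type studied in \cite{Fr2,JKOS}, which
underlies the $R$ matrices of Baxter and Belavin. For example, let
$\g=A_1^{(1)}$ and $V=\C^2$. The cases $|\Gamma|=0,1,2$ give the six-vertex
model in a field, the seven-vertex model and the eight-vertex model. For
$\g=A_2^{(2)}$ the two simple roots have different lengths, so
$\Gamma=\emptyset$. The Izergin--Korepin $R$ matrix thus has an elliptic face
deformation, but no elliptic vertex deformation in the sense of this paper.

\medskip
\noindent{\bf Remark.} Three limitations should be noted. The gauge
transformations are formal in $\ep$, and we do not prove that they converge.
Roots of unity are excluded. For $H\ne P$, the principal gradation is part of
the hypothesis.

\appendix
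\section{Proof of Proposition \ref{cocycle}}

The argument follows the method of \cite{ABRR,ESS}. For a word
$\mathbf i=(i_1,\dots,i_n)$, let $E_{\mathbf i}$ and $Y_{\mathbf i}$ be the
corresponding products of generators. The algebras $\mathcal B^\pm$ are the
quotients of free algebras by the radicals of the pairing
\begin{equation}\label{pair}
\langle E_{\mathbf i},Y_{\mathbf j}\rangle
=\sum_{\sigma:\ j_{\sigma(k)}=i_k}\ \prod_{k<l,\ \sigma(k)>\sigma(l)}
e^{-b^\circ(\al_{i_l},\al_{i_k})},
\end{equation}
and $\cQ$ is the canonical element for this pairing \cite{Rosso}. For a word
in $\Gamma$ we have $\varphi(E_{\mathbf i})=E_{\tau\mathbf i}\,x_{\mathbf i}(\ka)$,
where
\[
x_{\mathbf i}(\ka)=\prod_kx_{i_k}(\ka+\al_{i_{k+1}}+\dots+\al_{i_n})
=\prod_kx_{i_k}(\ka)\prod_{k<l}\chi_{\al_{i_k},\al_{\tau i_k}}(\al_{i_l}).
\]
Define $\psi$ by $\psi(Y_{\tau\mathbf j})=Y_{\mathbf j}\,x_{\mathbf j}(\ka)$,
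and let it kill the words with a letter outside $\tau\Gamma$. It fixes
$\mathcal B^+$ and the functions of $\ka$.

Apply \eqref{chi} to each inverted pair in \eqref{pair}. This gives
\[
x_{\mathbf i}\,\langle E_{\tau\mathbf i},Y_{\tau\mathbf j}\rangle
=x_{\mathbf j}\,\langle E_{\mathbf i},Y_{\mathbf j}\rangle .
\]
So $\varphi$ and $\psi$ are adjoint for each $\ka$. They preserve the
radicals, and $\varphi(\cQ)=\psi(\cQ)$. On neutral elements they are commuting
algebra endomorphisms. Writing $F=F^x$, we conclude that
\begin{equation}\label{fix}
F=\varphi(F\cQ)=\psi(F\cQ).
\end{equation}

Now work with neutral elements of
$\mathcal B^+\otimes\End V\otimes\mathcal B^-$, with coefficients depending on
the height, completed by degree. Let $\varphi$ act on the first factor using
the variable $\ka_1=\la+h_1$. Let $\psi$ act on the third factor using
$\ka_2=\ka_1+h_2$. These are again commuting algebra endomorphisms.

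Let $\cQ^\beta$ be the part of $\cQ$ of multidegree $\beta\in\Z_{\ge0}^I$.
Put $K_\beta=\prod K_i^{\beta_i}$ and $L_\beta=\prod L_i^{\beta_i}$, and set
\[
\cQ'=\sum_\beta\cQ^\beta_{13}(K_\beta)_2,\qquad
\cQ''=\sum_\beta\cQ^\beta_{13}(L_\beta^{-1})_2.
\]
Quasitriangularity and the YBE take the form
\begin{equation}\label{qt}
(\id\otimes\Delta)\cQ=\cQ_{12}\cQ',\qquad
(\Delta\otimes\id)\cQ=\cQ_{23}\cQ'',\qquad
\cQ_{23}\cQ''\cQ_{12}=\cQ_{12}\cQ'\cQ_{23}.
\end{equation}
For a word $\mathbf i$ in $\Gamma$ of multidegree $\beta$, equation
\eqref{link} gives
$x_{\mathbf i}(\ka_2)=(K_\beta L_{\tau\beta})_2\,x_{\mathbf i}(\ka_1)$.
Together with $\varphi(\cQ)=\psi(\cQ)$, this shows that
\begin{equation}\label{adj}
\varphi(\cQ')=\psi(\cQ'').
\end{equation}

Define
\[
\mathsf A(X)=\varphi(X\cQ_{12}\cQ'),\qquad
\mathsf B(X)=\psi(X\cQ_{23}\cQ'').
\]
Since $\varphi$ fixes $\cQ_{23}$ and $\psi$ fixes $\cQ_{12}$, we have
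\begin{align*}
\mathsf A\mathsf B(X)&=\varphi\psi(X\cQ_{23}\cQ''\cQ_{12})\,\varphi(\cQ'),\\
\mathsf B\mathsf A(X)&=\varphi\psi(X\cQ_{12}\cQ'\cQ_{23})\,\psi(\cQ'').
\end{align*}
By \eqref{qt} and \eqref{adj}, the maps $\mathsf A$ and $\mathsf B$ commute.

A fixed point of $\mathsf A$ is determined by its part of degree zero in the
first factor, because $\varphi$ raises the $\ep$-adic order of all the other
terms. Likewise, a fixed point of $\mathsf B$ is determined by its part of
degree zero in the third factor. Put
\[
X_1=F_{23}(\la+h_1)\,(\id\otimes\Delta)F,\qquad
X_2=F_{12}(\la)\,(\Delta\otimes\id)F.
\]
By \eqref{fix} and \eqref{qt}, $\mathsf AX_1=X_1$ and $\mathsf BX_2=X_2$. The
element $\mathsf BX_1$ is also fixed by $\mathsf A$. Its part of degree zero
in the first factor is $\psi(F_{23}\cQ_{23})=F_{23}$, the same as for $X_1$.
Hence $\mathsf BX_1=X_1$. The elements $X_1$ and $X_2$ both have $F_{12}$ as
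their part of degree zero in the third factor. So $X_1=X_2$, which is the
cocycle condition.

Finally, $\FF_{123}=X_1=X_2$ satisfies \eqref{inter} with $R=R^x$ and
$S=R_V^\omega$, because the universal $R$ matrix intertwines $\Delta$ and
$\Delta^{\rm op}$. As in Proposition~\ref{birk}, the YBE for $R_V^\omega$ then
implies \eqref{DYBE} for $R^x$.\qed

\end{document}
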